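\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\vp}{\varpi}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\meas}{{\rm meas}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sums of Two Primes and a Bounded Multiple\\ of One Power of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Linnik [11] proved that, for some fixed $K$, all large even integers are
sums of two primes and at most $K$ powers of 2. Most later work rests on the
simpler proof found by Gallagher [4]. Heath-Brown and Puchta [5] obtained
$K=13$, Pintz and Ruzsa [14] obtained $K=8$, and Johnston and Trudgian [6]
obtained $K=7$. The record is $K=6$, due to Li and Liu [8], who reach $K=5$
on the Generalized Riemann Hypothesis and have announced the same value
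unconditionally. Even on the Elliott--Halberstam conjecture the best value in
the literature is $K=4$, see [6].

Each exponent in these theorems is a free parameter with about $\log N$
values. They therefore locate a sum of two primes among some $(\log N)^K$
prescribed shifts of $N$. The other classical approximation to Goldbach's
conjecture looks for a sum of two primes in a short interval about $N$. On
the Riemann Hypothesis, length $O((\log N)^2)$ suffices, by K\'atai [7] and
Montgomery and Vaughan [12], but all unconditional results need a positive
power of $N$.

We show that a single free exponent is enough, if one allows a bounded
multiplier and an error no larger than the average gap between primes.

\begin{theorem}
Every sufficiently large integer $N$ can be written as
\[N=p+p'+u2^a+r,\qquad |u|<512,\quad |r|\le 5\log N,\]
with primes $p,p'$ and integers $u$, $r$ and $1\le a\le\log_2N$. There is
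also such a representation with $|u|<2^{16}$ and $|r|\le\log N$.
\end{theorem}

\begin{theorem}
Assume the Elliott--Halberstam conjecture. Then every sufficiently large
integer $N$ lies within $\frac32\log N$ of a sum of two primes and one power
of $2$.
\end{theorem}

Heath-Brown and Puchta measure the strength of Linnik's theorem by the size
of an explicit set ${\cal K}(x)$ such that each large even $N\le x$ is a sum
of two primes and an element of ${\cal K}(x)$. Their set has
$O((\log x)^{13})$ elements, and that of [8] has $O((\log x)^6)$. By
Theorem~1 the set
\[{\cal K}(x)=\{u2^a+r:\ |u|<512,\ 1\le a\le\log_2x,\ |r|\le5\log x\}\]
will do, and it has $O((\log x)^2)$ elements. This is the order of magnitude
which $K=2$ would give, and which is known for an interval only on the
Riemann Hypothesis.

We have not been able to remove the error $r$, nor to remove the multiplier
$u$ unconditionally. In particular the theorems do not reduce the value of
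$K$ in Linnik's theorem as it is usually stated. We also note that the simple
shape of ${\cal K}(x)$ is part of the point. Artificial sets with
$(\log x)^{2+o(1)}$ elements should be obtainable from the thin sets with
small Fourier coefficients of Ajtai, Iwaniec, Koml\'os, Pintz and
Szemer\'edi [1].

The proof uses the circle method. In earlier work, two of the powers of 2
are spent on making the mean square of the sum over primes comparable with
the main term. Each further power then gains a factor of only about $3/4$ on
the minor arcs. We give the first task to the variable $r$. For the second we
replace the usual sum over powers of 2 by an average of Fej\'er kernels. Put
$e(x)=\exp(2\pi ix)$, let $U=2^k$, and set
\[\Phi(x)=\Big|\frac1U\sum_{0\le u<U}e(ux)\Big|^2
=\sum_{|u|<U}\frac{U-|u|}{U^2}\,e(ux)\]
and
\begin{equation}\label{Z}
Z_{k,L}(\alpha)=\frac1L\sum_{1\le a\le L}\Phi(2^a\alpha).
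\end{equation}
This function is real and non-negative. It can be large only when the binary
expansion of $\alpha$ has many long runs, and this gives the following
estimate.

\begin{lemma}
Let $(k,\lambda)$ be $(9,\,0.567)$ or $(16,\,0.5066)$. There is a constant
$E>1/2$ such that
\[\meas\{\alpha\in[0,1]:\ Z_{k,L}(\alpha)\ge\lambda\}\ll 2^{-EL}.\]
\end{lemma}

Outside a negligible set, $Z_{k,L}$ thus lies in the interval $[0,\lambda]$,
rather than merely in a disc of radius $\lambda$. Since numbers of
representations are non-negative, we may subtract the constant $\lambda/2$.
One exponent then gains a factor $\lambda/(2-\lambda)$, which is close to
$1/3$. This is enough as soon as the upper bound sieve loses a factor
appreciably less than 4.

The use of such a signed correction is due, in this problem, to Li and Liu
[8], who apply it to polynomials in the usual sum over powers of 2. The
treatment of the mean square follows Heath-Brown and Puchta [5; \S5], with a
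saving on the diagonal which was noted by Pintz and Ruzsa [14] and goes back
in substance to Bombieri and Davenport [2]. Two deep results are quoted. One
is Lichtman's sieve bound [10]. The other is the fourth moment theorem of Li
and Liu [9], together with their major arc formulae, which are unconditional
in view of OpenAI's zero-free half-plane for Dirichlet $L$-functions [13].

Sections 2 to 4 deduce the theorems from Lemma~1, which is proved in \S5.

Throughout, $c$ is a fixed positive number, $\vp$ is a sufficiently small
positive constant, and $N$ is large in terms of both. The constant implied by
$O(\vp)$ may depend on $c$, but not on $\vp$. All other implied constants may
depend on both.

\section{The Major Arcs}

Until \S4 we take $N$ to be even. Put
\[X=(1+2\vp)N,\qquad H=[c\log N].\]
Fix a function $w\in C_c^\infty((0,1))$ with $0\le w\le1$ and with $w=1$ on
$[\vp,1-\vp]$, such that $v\mapsto w(e^v)$ lies in the Gevrey class of order
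2. We define
\[S(\alpha)=\sum_p(\log p)\,w(p/X)\,e(\alpha p)\]
and
\[V(\alpha)=\Big|\frac1H\sum_{0\le j<H}e(2j\alpha)\Big|^2
=\frac1{H^2}\sum_{0\le j,j'<H}e\big(2(j-j')\alpha\big).\]
Given $P=X^\kappa$, the major arcs $\MM$ consist of the $\alpha$ modulo 1
for which
\[\Big|\alpha-\frac bq\Big|\le\frac P{qX}\]
with some $q\le P$ and $(b,q)=1$. The remaining points form the minor arcs
$\mm$. For $\kappa<1/2$ and large $X$ the individual major arcs are disjoint.
For even $n\ne0$ the singular series is
\[\Sg(n)=2C_0\prod_{p|n,\,p>2}\frac{p-1}{p-2},\qquad
C_0=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).\]

\begin{lemma}
There are constants $\kappa\in(4/9,9/20)$ and $\delta>0$ with the following
properties. Firstly,
\begin{equation}\label{fourth}
\int_\mm|S(\alpha)|^4d\alpha\ll X^{5/2}(\log X)^{100}.
\end{equation}
Secondly, uniformly for even $n\in[X/2,X]$,
\begin{equation}\label{plus}
\int_\MM S(\alpha)^2e(-\alpha n)d\alpha
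=\Sg(n)\sum_m w\Big(\frac mX\Big)w\Big(\frac{n-m}X\Big)+O(X^{1-\delta}).
\end{equation}
Thirdly, uniformly for even $h\in[2,X/2]$,
\begin{equation}\label{minus}
\int_\MM|S(\alpha)|^2e(-\alpha h)d\alpha
=\Sg(h)\sum_m w\Big(\frac mX\Big)w\Big(\frac{m+h}X\Big)+O(X^{1-\delta}).
\end{equation}
\end{lemma}

These are Theorem 1 and Proposition 4.1 of Li and Liu [9]. They are stated
there on the hypothesis that all zeros of Dirichlet $L$-functions have real
part at most some fixed $\Theta<11/12$. By [13] this holds with $\Theta=7/8$.
We use this value of $\kappa$ from now on.

We need the mean value of the singular series over intervals of logarithmic
length.

\begin{lemma}
Let ${\cal J}$ be a set of $J\le H$ consecutive even integers in $[2,X]$.
Then, uniformly in ${\cal J}$,
\[\sum_{n\in{\cal J}}\Sg(n)=2J+o(H).\]
\end{lemma}

To prove this, let $f$ be the multiplicative function supported on odd
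square-free integers with $f(p)=1/(p-2)$. Then
\[\Sg(n)=2C_0\sum_{d|n}f(d),\qquad
\sum_{d=1}^\infty\frac{f(d)}d=\prod_{p>2}\Big(1+\frac1{p(p-2)}\Big)=C_0^{-1}.\]
Write $\Pi$ for the product of the elements of ${\cal J}$, so that
$\Pi\le X^H$. An odd number $d$ divides $J/d+O(1)$ of these elements, and it
divides none of them unless $d|\Pi$. Hence
\[\sum_{n\in{\cal J}}\Sg(n)=2C_0J\sum_{d|\Pi}\frac{f(d)}d
+O\Big(\sum_{d|\Pi}f(d)\Big).\]
The error term is $O(\Pi/\phi(\Pi))=O(\log\log N)$. Moreover every odd
$d\le J$ divides $\Pi$. Extending the first sum to all $d$ therefore costs
$O(J\sum_{d>J}f(d)/d)$, which is $o(H)$ because the series converges. This
proves Lemma~3.

Now let $s$ be even, with $|s|\le\vp N$. For $0\le j,j'<H$ the even number
$n=N-s-2(j-j')$ lies in $[(1-4\vp)X,X]$. The sum over $m$ in (\ref{plus}) is
at most $X$, and its terms equal 1 when $\vp X\le m\le n-\vp X$. It is
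therefore $\{1+O(\vp)\}X$. Summing over $j$ by Lemma~3, and then over $j'$,
we obtain the following.

\begin{lemma}
Uniformly for even integers $s$ with $|s|\le\vp N$ we have
\[\int_\MM S(\alpha)^2V(\alpha)e(\alpha s)e(-\alpha N)d\alpha
=\{2+O(\vp)\}X.\]
\end{lemma}

\section{A Mean Square Estimate}

For a measurable set ${\cal B}$ modulo 1 we write
\[I({\cal B})=\int_{\cal B}|S(\alpha)|^2V(\alpha)d\alpha.\]
Our aim is to bound $I(\mm)$. On expanding $V$ we have
\begin{equation}\label{I}
I({\cal B})=\frac1H\int_{\cal B}|S(\alpha)|^2d\alpha
+\frac1{H^2}\sum_{j\ne j'}\int_{\cal B}|S(\alpha)|^2
e\big(2(j-j')\alpha\big)d\alpha.
\end{equation}
For each $j'$ we may apply Lemma~3 to the ranges $j>j'$ and $j<j'$
separately. This gives
\begin{equation}\label{avg}
\frac1{H^2}\sum_{j\ne j'}\Sg\big(2(j-j')\big)=2+o(1).
\end{equation}

We call a constant $C_1$ admissible if, for each $\vp>0$ and all large $X$,
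\begin{equation}\label{sieve}
\#\{p_1,p_2\le X:\ p_1-p_2=h\}\le
\frac{C_1+\vp}2\,\Sg(h)\frac X{(\log X)^2}
\end{equation}
for every even $h$ with $0<|h|<X$. The value
\[C_1=6.7814\]
is admissible by the work of Lichtman [10], see Johnston and Trudgian
[6; Proposition 2]. On the Elliott--Halberstam conjecture $C_1=4$ is
admissible, see [6; Proposition 3].

We first take ${\cal B}=[0,1]$ in (\ref{I}). The first integral is at most
$\sum_{p\le X}(\log p)^2\le\{1+o(1)\}X\log X$. Each of the others is at most
$(\log X)^2$ times the left side of (\ref{sieve}), with $h=2(j-j')$. By
(\ref{avg}) it follows that
\begin{equation}\label{whole}
I([0,1])\le\{C_1+c^{-1}+O(\vp)\}X.
\end{equation}

Next we take ${\cal B}=\MM$. Since $\MM=-\MM$, the left side of (\ref{minus})
is an even function of $h$. For $2\le h\le2H$ the sum over $m$ there is
$\{1+O(\vp)\}X$. By (\ref{avg}), the terms $j\ne j'$ therefore contribute
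$\{2+O(\vp)\}X$ to $I(\MM)$.

For the diagonal term we argue as in [8; \S4]. Every prime occurring in
$S(\alpha)$ exceeds $P$. For $q\le P$ the evaluation of Ramanujan's sum
therefore gives
\[\sum_{b\bmod q,\ (b,q)=1}S\Big(\frac bq+\beta\Big)=\mu(q)S(\beta),\]
and Cauchy's inequality yields
\[\sum_{b\bmod q,\ (b,q)=1}\Big|S\Big(\frac bq+\beta\Big)\Big|^2
\ge\frac{\mu^2(q)}{\phi(q)}|S(\beta)|^2.\]
Let $B\ge1$ be a constant. When $q\le P/B$, the major arc about $b/q$
contains the range $|\beta|\le B/X$. Since
$\sum_{q\le Q}\mu^2(q)/\phi(q)\ge\log Q$, we deduce that
\[\int_\MM|S(\alpha)|^2d\alpha\ge
\Big(\log\frac PB\Big)\int_{-B/X}^{B/X}|S(\beta)|^2d\beta.\]
By the Prime Number Theorem we have
\[S(t/X)=X\int_0^1w(v)e(tv)dv+o(X)\]
uniformly for $|t|\le B$. As $\int w^2\ge1-2\vp$, Plancherel's theorem allows
us to choose $B=B(\vp)$ so that the integral over $\beta$ is at least
$(1-3\vp)X$. The diagonal term in (\ref{I}) is then at least
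$\{\kappa c^{-1}+O(\vp)\}X$, whence
\[I(\MM)\ge\{2+\kappa c^{-1}+O(\vp)\}X.\]
We subtract this from (\ref{whole}) and recall that $\kappa>4/9$.

\begin{lemma}
For any admissible $C_1$ we have
\[I(\mm)\le\Big\{C_1-2+\frac5{9c}+O(\vp)\Big\}X.\]
\end{lemma}

\section{Completion of the Proof}

Both theorems follow from one inequality.

\begin{lemma}
Let $Z(\alpha)=\sum_sz(s)e(\alpha s)$, where the $z(s)$ are non-negative,
have sum $1$, and vanish unless $s$ is even and $|s|\le\vp N$. Let
$\tau,\rho\in[0,1]$ and $E>1/2$ be constants. Suppose that
\[|Z(\alpha)-\tau|\le\rho\]
outside a set ${\cal A}\subseteq[0,1]$ of measure $O(N^{-E})$. Then, for any
admissible $C_1$, the integral
\[R=\int_0^1S(\alpha)^2V(\alpha)Z(\alpha)e(-\alpha N)d\alpha\]
satisfies $R\ge\{\Delta+O(\vp)\}X$, where
\[\Delta=2(1-\tau)-\rho\Big(C_1-2+\frac5{9c}\Big).\]
\end{lemma}

For the proof we observe that
$\int_0^1S(\alpha)^2V(\alpha)e(-\alpha N)d\alpha$ counts solutions of
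$N=p+p'+2(j-j')$ with non-negative weights. Hence
\[R\ge\int_0^1S(\alpha)^2V(\alpha)\{Z(\alpha)-\tau\}e(-\alpha N)d\alpha.\]
We apply Lemma~4 to each $s$ occurring in $Z$, and also to $s=0$. This shows
that the major arcs contribute $\{2(1-\tau)+O(\vp)\}X$ to the right-hand side.

Since $V\ge0$, the contribution from $\mm\setminus{\cal A}$ is at most
$\rho I(\mm)$ in modulus, and this is estimated by Lemma~5.

On $\mm\cap{\cal A}$ we use the bounds $V\le1$ and $|Z-\tau|\le2$. By
Cauchy's inequality and (\ref{fourth}), this set contributes
\[\ll\Big\{\meas({\cal A})\int_\mm|S(\alpha)|^4d\alpha\Big\}^{1/2}
\ll X^{5/4-E/2}(\log X)^{50}=o(X).\]
Lemma~6 follows on adding the three contributions.

If $\Delta>0$ we may fix $\vp$ so small that $R>0$ for all large even $N$.
Then
\begin{equation}\label{rep}
N=p+p'+s+r
\end{equation}
for some $s$ with $z(s)>0$ and some $r$ with $|r|\le2H-2$. An odd integer is
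dealt with by applying this to its predecessor. Thus every large integer $N$
has a representation (\ref{rep}) with $|r|\le2c\log N$.

To prove Theorem~1 we take $Z=Z_{k,L}$, as in (\ref{Z}), with
$L=[\log_2(\vp N/U)]$. The frequencies are the even integers $s=u2^a$ with
$|u|<U$ and $1\le a\le L$, so that $|s|\le\vp N$. The coefficients are
non-negative and sum to $Z(0)=1$. Since $2^L\gg N$, Lemma~1 shows that
$0\le Z(\alpha)<\lambda$ outside a set of measure $O(N^{-E})$. We may
therefore take $\tau=\rho=\lambda/2$ and $C_1=6.7814$. For $k=9$ we choose
$c=5/2$, and find that
\[\Delta=1.433-0.2835\Big(4.7814+\frac29\Big)>0.014.\]
For $k=16$ we choose $c=1/2$, and find that
\[\Delta=1.4934-0.2533\Big(4.7814+\frac{10}9\Big)>0.0008.\]
This proves both parts of Theorem~1.

If one asks only for $r=O(\log N)$, then Lichtman's constant is not needed.
Chen's value $C_1=7.8342$ from [3], which is the one used in [5], gives
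$\Delta>0.001$ when $k=16$ and $c=10$.

To prove Theorem~2 we take
\[Z(\alpha)=\frac1L\sum_{1\le a\le L}e(2^a\alpha),\qquad L=[\log_2(\vp N)].\]
Lemma~1 of Heath-Brown and Puchta [5] states that $|Z(\alpha)|<0.722428$
outside a set of measure $O(2^{-EL})$, for some $E>1/2$. With $\tau=0$,
$\rho=0.722428$, $C_1=4$ and $c=3/4$ we obtain
\[\Delta=2-0.722428\Big(2+\frac{20}{27}\Big)>0.019.\]
This proves Theorem~2, and only Lemma~1 remains to be established.

\section{Proof of Lemma 1}

As in [5], we bound an exponential moment, namely
\[M(L)=\int_0^1 2^{LZ_{k,L}(\alpha)}d\alpha
=\int_0^1\prod_{0\le a<L}2^{\Phi(2^a\alpha)}d\alpha.\]
The two integrals agree because doubling modulo 1 preserves Lebesgue measure.

We ignore the dyadic rationals and write $\alpha=\sum_{i\ge1}d_i2^{-i}$ in
binary. Let $\ell_a$ be the largest $\ell$ for which
$d_{a+1}=\cdots=d_{a+\ell}$. The distance from $2^a\alpha$ to the nearest
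integer then satisfies $\|2^a\alpha\|\ge2^{-\ell_a-1}$. Since
$\Phi(x)\le\min\{1,(2U\|x\|)^{-2}\}$ and $U=2^k$, we have
\[\Phi(2^a\alpha)\le\min\{1,4^{\ell_a-k}\}.\]
If $\ell_0=n$, then $\ell_a=n-a$ for $0\le a<n$. In this case
\[\sum_{0\le a<n}\Phi(2^a\alpha)\le\sigma(n),\qquad\mbox{where}\qquad
\sigma(n)=\sum_{\ell=1}^n\min\{1,4^{\ell-k}\}.\]

The set on which $\ell_0=n$ consists of the two intervals
$(2^{-n-1},2^{-n})$ and $(1-2^{-n},1-2^{-n-1})$. The map
$\alpha\mapsto2^n\alpha$ modulo 1 takes these linearly onto $(0,\frac12)$ and
$(\frac12,1)$, in reverse order. For $n<L$ this set therefore contributes at
most $2^{\sigma(n)-n}M(L-n)$ to $M(L)$. The set on which $\ell_0\ge L$ has
measure $2^{1-L}$, and the integrand never exceeds $2^L$. Thus
\begin{equation}\label{rec}
M(L)\le2+\sum_{1\le n<L}2^{\sigma(n)-n}M(L-n).
\end{equation}

Suppose now that $0<y<1$ and that
\[G(y)=\sum_{n=1}^\infty2^{\sigma(n)-n}y^n<1.\]
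On multiplying (\ref{rec}) by $y^L$ we see, by induction on $L$, that
$y^LM(L)\le2/(1-G(y))$. It follows that
\[\meas\{\alpha\in[0,1]:\ Z_{k,L}(\alpha)\ge\lambda\}
\le2^{-\lambda L}M(L)\ll(2^\lambda y)^{-L}.\]
It is therefore enough to find $y$ such that
\begin{equation}\label{need}
G(y)<1\qquad\mbox{and}\qquad2^{\lambda-1/2}y>1.
\end{equation}

For $n<k$ we have $\sigma(n)\le\frac434^{n-k}<1$, so that
$2^{\sigma(n)}\le1+\frac434^{n-k}$. For $n\ge k$ we have
$\sigma(n)\le n-k+\frac43$. Consequently
\begin{eqnarray*}
G(y)&\le&\sum_{n=1}^\infty\Big(\frac y2\Big)^n+\frac43\,4^{-k}\sum_{1\le n<k}2^n
+2^{4/3-k}\sum_{n=k}^\infty y^n\\
&\le&\frac y{2-y}+2^{-k}\Big(\frac43+\frac{2.52\,y^k}{1-y}\Big).
\end{eqnarray*}

When $k=9$ we take $y=0.955$. Then $y^9<0.661$, whence
\[G(y)<0.914+\frac{38.4}{512}<0.99.\]
Moreover $2^{0.067}y>1.0475\times0.955>1$.

When $k=16$ we take $y=0.9955$. Using only $y^{16}<1$, we find that
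\[G(y)<0.99105+\frac{562}{65536}<0.9997.\]
Moreover $2^{0.0066}y>1.00458\times0.9955>1$.

Thus (\ref{need}) holds in both cases, and Lemma~1 is proved.

\begin{thebibliography}{99}

\bibitem{1} M. Ajtai, H. Iwaniec, J. Koml\'os, J. Pintz and E. Szemer\'edi,
Construction of a thin set with small Fourier coefficients,
{\em Bull. London Math. Soc.} 22 (1990), 583--590.

\bibitem{2} E. Bombieri and H. Davenport, Small differences between prime
numbers, {\em Proc. Roy. Soc. Ser. A} 293 (1966), 1--18.

\bibitem{3} J.-R. Chen, On the Goldbach's problem and the sieve methods,
{\em Sci. Sinica} 21 (1978), 701--739.

\bibitem{4} P.X. Gallagher, Primes and powers of 2, {\em Invent. Math.} 29
(1975), 125--142.

\bibitem{5} D.R. Heath-Brown and J.-C. Puchta, Integers represented as a sum
of primes and powers of two, {\em Asian J. Math.} 6 (2002), 535--565.

\bibitem{6} D.R. Johnston and T. Trudgian, An update on the Linnik--Goldbach
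problem, arXiv:2605.17825.

\bibitem{7} I. K\'atai, A remark on a paper of Ju.V. Linnik (Hungarian),
{\em Magyar Tud. Akad. Mat. Fiz. Oszt. K\"ozl.} 17 (1967), 99--100.

\bibitem{8} H. Li and Z. Liu, 6 powers of 2 in the Linnik--Goldbach problem,
arXiv:2610.15784.

\bibitem{9} H. Li and Z. Liu, Fourth moments of prime exponential sums and
exceptional sets for sums and differences of primes, arXiv:2610.26756.

\bibitem{10} J.D. Lichtman, Primes in arithmetic progressions to large
moduli, and Goldbach beyond the square-root barrier, arXiv:2309.08522.

\bibitem{11} Yu.V. Linnik, Addition of prime numbers and powers of one and
the same number (Russian), {\em Mat. Sbornik} 32 (1953), 3--60.

\bibitem{12} H.L. Montgomery and R.C. Vaughan, The exceptional set in
Goldbach's problem, {\em Acta Arith.} 27 (1975), 353--370.

\bibitem{13} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane
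${\rm Re}\,s>7/8$, preprint (2026), github.com/openai/math.

\bibitem{14} J. Pintz and I.Z. Ruzsa, On Linnik's approximation to Goldbach's
problem, II, {\em Acta Math. Hungar.} 161 (2020), 569--582.

\end{thebibliography}

\end{document}
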